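# A short proof of the phase transition in Járai's sequential assignment game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai proved that the optimal winning probability in a sequential assignment game on a graph tends to a positive constant inside an explicit polytope and decays exponentially outside it. We derive this from two short lemmas. First, adding one unit to any large position lowers its value by very little. Second, a greedy rule removes any vector in the cone over the polytope, up to a small remainder. The same argument gives Járai's second theorem, the upper bound near the boundary, with no extra work. A separate final section shows that the convergence inside the polytope is exponentially fast, which Járai left open.

## 1. The game and the results

Let $G=(V,E)$ be a finite connected simple graph with $k=|V|$ and $|E|\ge2$. A *state* is a vector $a\in\mathbb Z_{\ge0}^E$, and its *size* is $|a|=\sum_e a_e$. The game started from $a$ has $|a|$ rounds. In each round an independent uniform vertex is drawn. The player assigns it to an incident edge $e$ and subtracts the unit vector $1_e$. The player wins if the final vector is $0$.

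Let $p(a)$ be the optimal winning probability, and set $p=0$ on integer vectors with a negative entry. Then $p(0)=1$, and for vectors with positive coordinate sum,

$$p(a)=\frac1k\sum_{v\in V}\max_{e\ni v}p(a-1_e). \tag{1}$$

Put $M_n=\max_{|a|=n}p(a)$. By (1), $M_n\le M_{n-1}$, so we can define

$$c=\lim_{n\to\infty}M_n .$$

For $F\subseteq E$ write $x(F)=\sum_{e\in F}x_e$, and let $d(F)$ be the number of vertices all of whose edges lie in $F$. On probability vectors $x\in\mathbb R^E$ define the continuous concave function

$$\sigma(x)=\min_{\emptyset\ne F\subsetneq E}\Big(x(F)-\frac{d(F)}k\Big).$$

Járai's two regions are $\mathcal R_G=\{\sigma>0\}$ and $\mathcal I_G=\{\sigma<0\}$. Distances are Euclidean.

**Theorem 1.**

(i) *Every state $a$ of size $n\ge1$ satisfies*
$$p(a)\le\exp\big(-n\operatorname{dist}(a/n,\mathcal R_G)^2/k^4\big).$$
*In particular, if $x\in\mathcal I_G$ and $a=nx+O(1)$, then $p(a)\to0$ exponentially fast. The rate is bounded away from $0$ on sets bounded away from $\mathcal R_G$.*

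(ii) *We have $c>0$. If $z_n$ are states of size $n$ with $z_n/n\to x\in\mathcal R_G$, then $p(z_n)\to c$.*

### Previous work

The phase transition is the main theorem of Járai [3, Theorem 1]; we use the numbering of the arXiv version. His is the only proof I know of. For (ii), he describes the available drifts by the max-flow min-cut theorem. He then builds a three-stage randomized strategy that hits a prescribed interior state exactly with probability bounded below. Finally he compares the largest and smallest values of $p$ over an interior region.

That argument does not identify the limit with $\lim M_n$. The identification is [3, Theorem 2 and Corollary 3]. It is obtained from an analysis of three regions near the boundary, which Járai calls the main technical effort of his paper.

### What is new

The main new ingredient is Lemma 1: adding a unit to a state of size $n$ lowers $p$ by at most $O(n^{-1/2})$, wherever the state lies. Its proof is a double count.

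Because of this lemma, the player need not hit a target exactly and may stop a few units above it. A single greedy rule achieves that (Lemma 2), and its analysis uses the inequalities defining $\mathcal R_G$ directly. No flows, staged strategies or boundary estimates are needed. Since the target is arbitrary, we can take it to be a global maximizer of $p$.

Sections 2–4 thus give a complete proof of Theorem 1 above, which contains Theorems 1 and 2 and Corollary 3 of [3].

Section 5 is not needed for Theorem 1. It proves the exponential rate of convergence suggested in [3, Question 1].

**Theorem 2.** *For each $\delta>0$ there are $C,\gamma>0$, depending only on $G$ and $\delta$, such that $|p(z)-c|\le C\exp(-\gamma n)$ for every state $z$ of size $n\ge1$ with $\sigma(z/n)\ge\delta$. Also $0\le M_n-c\le C\exp(-\gamma n)$.*

### Credit

The idea of comparing values by steering a large state towards a smaller one is Járai's. So are the argument for (i) and the point $x^*$ in Section 4. The exponential potential in Lemma 2 is a standard tool in balanced allocations; see Peres, Talwar and Wieder [4]. The greedy rule is related to max-weight scheduling [5]. The count in Lemma 1 is a form of size-biasing, in the spirit of insertion and deletion tolerance [2]. No result from these papers is assumed.

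## 2. One more unit costs little

**Lemma 1.** *For every state $a$ and edge $e$, with $n=|a|+1$,*
$$p(a+1_e)\ge p(a)-2\sqrt{k/n}.$$

*Proof.* Put $\mu=n/k$. We may assume $\mu\ge1$, since otherwise the claim is trivial. Fix an endpoint $v$ of $e$ and a deterministic optimal strategy for $a$. Call a word in $V^{n-1}$ *good* if this strategy wins on it. There are $k^{n-1}p(a)$ good words.

For $j\ge1$, let $A_j\subseteq V^n$ be the event that $v$ is drawn at least $j$ times and that deleting its $j$th occurrence leaves a good word. Starting from $a+1_e$, the player can assign the $j$th occurrence of $v$ to $e$ and pass all other draws to the strategy for $a$. This needs no knowledge of future draws, and it wins on $A_j$. Hence

$$\mathbb P(A_j)\le p(a+1_e)\qquad\text{and}\qquad \mathbb P(A_j)\le\mathbb P(X\ge j), \tag{2}$$

where $X\sim\operatorname{Bin}(n,1/k)$ counts the draws of $v$.

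Each pair $(j,\omega)$ with $\omega\in A_j$ arises in exactly one way by taking a good word and inserting a marked $v$ in one of $n$ positions. Therefore $\sum_j|A_j|=nk^{n-1}p(a)$, that is,
$$\sum_{j\ge1}\mathbb P(A_j)=\mu\,p(a).$$

Use the first bound in (2) for $j\le\mu$ and the second for $j>\mu$. Since $X$ has mean $\mu$ and variance at most $\mu$,

$$\mu\,p(a)\le\mu\,p(a+1_e)+\mathbb E\,(X-\lfloor\mu\rfloor)^+\le\mu\,p(a+1_e)+\sqrt\mu+1 .$$

Now use $1\le\sqrt\mu$ and divide by $\mu$. ∎

## 3. Greedy play leaves a small remainder

**Lemma 2.** *Let $b\neq0$ be a state with $\sigma(b/|b|)\ge\delta>0$. There is a random state $R$ such that*

$$p(a+b)\ge\mathbb E\,p(a+R)\quad\text{for every state }a, \tag{3}$$

$$\mathbb P(|R|\ge\ell)\le2|E|\exp(-\delta^2\ell/4)\quad\text{for every integer }\ell\ge1. \tag{4}$$

*In particular, $\mathbb E|R|\le8|E|/\delta^2$.*

*Proof.* Put $T=|b|$, $x=b/T$ and $\lambda=\delta/4$. Taking $F=\{e\}$ in the definition of $\sigma$ gives $\delta\le x_e\le1$ for every $e$. Let $S_e(t)$ count the draws assigned to $e$ in the first $t$ rounds, and set

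$$w_e(t)=\exp\big(\lambda(S_e(t)-tx_e)\big),\qquad\Phi_t=\sum_e w_e(t).$$

The greedy rule assigns each drawn vertex to an incident edge of least current weight $w_e$, breaking ties in a fixed order. We first show that under this rule

$$\mathbb E\,\Phi_t\le2|E|\quad\text{for all }t. \tag{5}$$

Condition on the first $t$ draws. Write $w_e=w_e(t)$ and $W=\max_e w_e$. The weights have product $1$, so $\min_e w_e\le1$. Let $I_e$ indicate that the next draw goes to $e$, and let $y_e$ be its conditional mean.

The rule chooses an edge of $F_s=\{e:w_e>s\}$ exactly when all edges at the drawn vertex lie in $F_s$. Thus $y(F_s)=d(F_s)/k$. It follows that $x(F_s)-y(F_s)\ge\delta$ for $\min_e w_e\le s<W$. For all other $s$, the set $F_s$ is $E$ or $\emptyset$, and the difference is $0$. Hence

$$\sum_e w_e(x_e-y_e)=\int_0^\infty\big(x(F_s)-y(F_s)\big)\,ds\ge\delta(W-1).$$

The next round multiplies $w_e$ by $\exp(\lambda(I_e-x_e))$. We have $\exp(h)\le1+h+h^2$ for $|h|\le1$, and $\sum_e(I_e-x_e)^2\le2$. So the conditional mean of $\Phi_{t+1}-\Phi_t$ is at most

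$$-\lambda\delta(W-1)+2\lambda^2W=2\lambda^2(2-W)\le\frac{2\lambda^2}{|E|}\big(2|E|-\Phi_t\big).$$

Since $\Phi_0=|E|$ and $2\lambda^2/|E|\le1$, induction gives (5).

Let $\tau$ be the first time that $S_e(\tau)=b_e$ for some $e$. Then $\tau\le T$, and $R=b-S(\tau)$ is a state of size $T-\tau$. From $a+b$, the player can follow the greedy rule until time $\tau$ and then play optimally. This proves (3).

If $|R|\ge\ell$, then $\ell\le T$ and $S_e(T-\ell)\ge Tx_e$ for some $e$. In that case
$$\Phi_{T-\ell}\ge\exp(\lambda\ell x_e)\ge\exp(\delta^2\ell/4).$$
Markov's inequality and (5) give (4). Summing (4) over $\ell$ gives the bound on $\mathbb E|R|$. ∎

## 4. Proof of Theorem 1

We first note that $\mathcal R_G$ is nonempty. Define a probability vector by $x^*_e=\frac1k\sum_{v\in e}1/\deg v$. If $\emptyset\ne F\subsetneq E$, then by connectedness some vertex meets both $F$ and $E\setminus F$. This vertex contributes at least $1/k^2$ to $x^*(F)$, and each vertex counted by $d(F)$ contributes $1/k$. So $\sigma(x^*)\ge k^{-2}$.

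**Part (ii).** Let $z_n/n\to x\in\mathcal R_G$, and put $\delta=\sigma(x)/2$ and $K=8|E|/\delta^2$. For any fixed state $a$ and all large $n$, the vector $b=z_n-a$ is a state with $\sigma(b/|b|)\ge\delta$. Lemma 2 then gives a random state $R$ with

$$p(z_n)\ge\mathbb E\,p(a+R),\qquad\mathbb E|R|\le K. \tag{6}$$

First take $a=0$. By (1) and induction, $p(r)\ge k^{-|r|}$ for every state $r$. So (6) and Jensen's inequality give $M_n\ge p(z_n)\ge k^{-K}$ for large $n$. Hence $c>0$.

Next fix $m\ge1$ and take $a$ of size $m$ with $p(a)=M_m\ge c$. Adding one unit at a time, Lemma 1 gives $p(a+r)\ge c-2|r|\sqrt{k/m}$ for every state $r$. By (6), for all large $n$,

$$c-2K\sqrt{k/m}\le p(z_n)\le M_n .$$

Let $n\to\infty$ and then $m\to\infty$. This gives $p(z_n)\to c$.

**Part (i).** Let $x=a/n$. There is nothing to prove if $\sigma(x)>0$, so suppose that $\sigma(x)=-s\le0$, with the minimum attained at $F$. The number $Y$ of draws that can only be assigned to $F$ has law $\operatorname{Bin}(n,d(F)/k)$. Winning requires $Y\le a(F)=\mathbb EY-ns$. Hoeffding's bound for the binomial distribution [1] gives

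$$p(a)\le\mathbb P(Y\le\mathbb EY-ns)\le\exp(-2ns^2).$$

By concavity, $\sigma((1-t)x+tx^*)\ge-(1-t)s+tk^{-2}$ for $0\le t\le1$. This is positive when $t>k^2s/(1+k^2s)$. Two probability vectors are at distance at most $\sqrt2$, so $\operatorname{dist}(x,\mathcal R_G)\le\sqrt2\,k^2s$. The stated inequality follows.

Finally, every point of $\mathcal I_G$ has positive distance from $\mathcal R_G$, because $\sigma$ is continuous. This gives the remaining assertions. ∎

## 5. A supplement: exponential convergence

To prove Theorem 2 we replace Lemma 1 by a multiplicative version. Fix $\eta\in(0,1]$ and define

$$\theta=\frac{\big(1-(1+\eta)^{-1/2}\big)^2}{8k},\qquad\beta_0=\frac1\eta,\qquad\beta_n=\max\Big\{\frac{\beta_{n-1}}{1+\theta},\,M_n-c\Big\}. \tag{7}$$

Then $\beta_n\ge M_n-c$ for all $n\ge0$. Since $M_n$ is nonincreasing, we also have $\beta_n\le\beta_{n-1}\le(1+\theta)\beta_n$. For $a\in\mathbb Z^E$ with coordinate sum $n\ge0$, put

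$$u(a)=c+2\beta_n-p(a),\qquad\text{so that}\quad u(a)\ge\beta_n>0 .$$

**Lemma 3.** *For every such $a$ and every edge $e$,*
$$p(a)-p(a+1_e)\le\eta\Big(u(a)+\sqrt{\beta_n u(a)}\Big)\le2\eta\,u(a).$$

*Proof.* The second inequality follows from $u(a)\ge\beta_n$. For the first, fix $e$ and an endpoint $v$ of $e$, and write $D(a)=p(a)-p(a+1_e)$. We use induction on $n$. For $n=0$ we have $D(a)\le1=\eta\beta_0\le\eta u(a)$.

Let $n\ge1$. For $i\in V$, let $a_i$ be an optimal successor of $a$ in (1) when $i$ is drawn. Put
$$u_i=u(a_i),\qquad\bar u=\frac1k\sum_iu_i,\qquad s_i=\sqrt{u_i/\bar u}.$$
By (1), $\bar u=c+2\beta_{n-1}-p(a)$, so $p(a_v)-p(a)=\bar u-u_v$.

From $a+1_e$ the player can move to $a_i+1_e$ on drawing $i$. On drawing $v$ the player can also move to $a$. Hence

$$kD(a)\le\sum_{i\ne v}D(a_i)+\min\{D(a_v),\ \bar u-u_v\}. \tag{8}$$

The induction hypothesis says $D(a_i)\le\eta u_i+\eta s_i\sqrt{\beta_{n-1}\bar u}$. We use $\sum_i s_i^2=k$ and $s_i=\frac12(1+s_i^2)-\frac12(1-s_i)^2$ in each of two cases.

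- If $\bar u-u_v\le\eta u_v$, bound the minimum in (8) by $\eta u_v$. The term with $s_v$ is then absent, and $\sum_{i\ne v}s_i\le k-\frac12\le k(1-4\theta)$.
- Otherwise $s_v<(1+\eta)^{-1/2}$. Bound the minimum by $D(a_v)$, and note that $\sum_i s_i\le k-\frac12(1-s_v)^2\le k(1-4\theta)$.

In both cases,
$$D(a)\le\eta\Big(\bar u+(1-4\theta)\sqrt{\beta_{n-1}\bar u}\Big).$$

Write $u=u(a)$. Then $\bar u=u+2(\beta_{n-1}-\beta_n)\le u+2\theta\beta_n$. Since $\beta_n\le u$, this gives
$$\bar u\le u+2\theta\sqrt{\beta_nu},\qquad\sqrt{\beta_{n-1}\bar u}\le(1+2\theta)\sqrt{\beta_nu}.$$
As $2\theta+(1-4\theta)(1+2\theta)\le1$, the induction is complete. ∎

*Proof of Theorem 2.* We may assume $\delta\le k^{-2}$. Choose $\eta\in(0,1]$ so small that

$$8\eta|E|\sum_{\ell\ge1}(1+2\eta)^{\ell-1}\exp(-\delta^2\ell/16)\le\tfrac12 . \tag{9}$$

Since $\beta_n$ is nonincreasing, Lemma 3 gives $u(a+1_e)\le(1+2\eta)u(a)$. Adding one unit at a time, we get for all states $a$ and $r$

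$$p(a)-p(a+r)\le2\eta\,u(a)\sum_{\ell=1}^{|r|}(1+2\eta)^{\ell-1}.$$

Let $a$ have size $m\ge0$ and $p(a)=M_m$, so that $u(a)\le2\beta_m$. Apply Lemma 2 with $\delta/2$ in place of $\delta$. The last display, together with (3), (4) and (9), gives

$$p(a+b)\ge M_m-\beta_m/2\quad\text{for every state $b\ne0$ with }\sigma(b/|b|)\ge\delta/2. \tag{10}$$

Such states $b$ exist with arbitrarily large size, because $\sigma(x^*)\ge\delta$. Since $p(a+b)\le M_{m+|b|}\to c$ as $|b|\to\infty$, we obtain $M_m-c\le\beta_m/2<\beta_m$ for every $m$. So the maximum in (7) is always attained by its first entry, and

$$\beta_m=\eta^{-1}(1+\theta)^{-m}.$$

This proves the bound on $M_n-c$.

Now let $|z|=n$ and $\sigma(z/n)\ge\delta$. Take $m=\lfloor\delta n/2\rfloor$, let $a$ be as above, and put $b=z-a$. For $\emptyset\ne F\subsetneq E$,
$$b(F)\ge z(F)-m\ge n\big(d(F)/k+\delta/2\big).$$
Taking singletons shows that $b$ is a nonzero state. Since $|b|\le n$, we also have $\sigma(b/|b|)\ge\delta/2$. By (10),

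$$c-\beta_{\lfloor\delta n/2\rfloor}/2\le p(z)\le M_n\le c+\beta_n/2 .$$

Both error terms are exponentially small in $n$. ∎
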